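\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[Star factorizations with several pivots]{Determinantal techniques for star factorizations with any number of distinguished elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
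\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{abstract}
Factorization problems in $\frS_n$ with $k$ distinguished elements belong to the centralizer of $\frS_{n-k}$ in $\bbC[\frS_n]$. For $k=1$, Jackson and Sloss expressed the number of star factorizations of a permutation as a sum of generalized characters, and a formula of Goulden and Jackson gives the transitive count explicitly. We solve the star factorization problem for every $k$, every permutation and any number of factors. The solution involves no characters and no sum over partitions: it is a $2k$-fold sum of Cauchy determinants, weighted by the coefficients of an explicit product. For $k=1$ it reduces to the Goulden--Jackson formula. It also gives the coefficient of any permutation in any polynomial in the last $k$ Jucys-Murphy elements, and hence counts factorizations into the edges of a complete bipartite graph.
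\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
When the conditions of a factorization problem in $\frS_n$ are invariant under conjugation, its solution is a sum of irreducible characters. Distinguishing $k$ elements moves the problem from the centre of the group algebra to
\[
Z_k(n):=\{G\in\bbC[\frS_n] : gGg^{-1}=G\text{ for all }g\in\frS_{n-k}\}.
\]
Jackson and Sloss \cite{JS} treated $k=1$ by means of Strahov's generalized characters $\gamma^{\mu,j}_{\la,i}$ \cite{Strahov}. Their main enumerative result \cite[Theorem 4.1]{JS} concerns the Jucys-Murphy element $J_n:=\sum_{i<n}(i,n)$. If $\pi$ has cycle type $\la$, with $n$ on a cycle of length $i$, then
\begin{equation}\label{eq:JS}
[\pi]J_n^r=\sum_{\mu\vdash n,\ j\in\mu}\frac{d_\mu}{n!}\,\gamma^{\mu,j}_{\la,i}\,c_{\mu,j}^{\,r},
\end{equation}
in notation recalled in Section \ref{sec:notation}. The method uses a basis of orthogonal idempotents of $Z_1(n)$. For $n>k\geq2$ there is no such basis of $Z_k(n)$, which is not commutative.

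\subsection{The star factorization problem with $k$ pivots}
Fix $k\geq1$ and write $n=m+k$. We call $1,\ldots,m$ the \textit{leaves}, and $\bar a:=m+a$, for $1\leq a\leq k$, the \textit{pivots}. A \textit{star transposition with pivot} $\bar a$ is a transposition $(i,\bar a)$ in which $i$ is a leaf.

\begin{prob}[$k$-Star Factorization Problem]\label{prob}
Given $\pi\in\frS_n$ and $r_1,\ldots,r_k\geq0$, find the number $f_\pi(r_1,\ldots,r_k)$ of ways to write $\pi$ as a product of $r_1$ star transpositions with pivot $\bar1$, then $r_2$ with pivot $\bar2$, and so on.
\end{prob}

Let $Y_a:=\sum_{i\leq m}(i,\bar a)$. The generating series for this problem is the rational function
\[
F_\pi:=\sum_{r_1,\ldots,r_k\geq0}\frac{f_\pi(r_1,\ldots,r_k)}{u_1^{r_1+1}\cdots u_k^{r_k+1}}=[\pi]\,G,
\qquad G:=(u_1-Y_1)^{-1}\cdots(u_k-Y_k)^{-1}.
\]
Any other prescribed sequence of pivots reduces to this case, since $Y_aY_b-Y_bY_a=(Y_b-Y_a)(\bar a,\bar b)$. A factorization is \textit{spanning} if every leaf occurs in some factor. For $k=1$ this is the usual transitivity condition.

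\subsubsection{One pivot}
Minimal transitive star factorizations were counted by Pak \cite{Pak} in a special case, and by Irving and Rattan \cite{IR} in general. Goulden and Jackson \cite{GJ} removed the minimality condition. Their formula, from which the non-transitive count can be recovered, depends only on the cycle type of $\pi$. F\'eray \cite{Feray} explained this algebraically, and Campion Loth and Rattan \cite{CLR} bijectively.

\subsubsection{Several pivots}
Problem \ref{prob} with $\pi$ the identity appears in Okounkov's proof of the Baik--Deift--Johansson conjecture \cite{Ok}, where it is studied asymptotically. Li and Liu \cite{LL} have recently studied factorizations into the edges of a quasi-threshold graph, in the minimal transitive case. We know of no earlier explicit solution of Problem \ref{prob} for general $\pi$ for any $k\geq2$.

Theorem \ref{thm:main} gives such a solution for all $k$. It has at most $\binom{n+k}{2k}$ summands, whereas the number of summands in (\ref{eq:JS}) grows faster than any power of $n$. Theorem \ref{thm:JM} then replaces $J_n^r$ in (\ref{eq:JS}) by an arbitrary polynomial in $J_{n-k+1},\ldots,J_n$.

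\subsection{Sources of the method}
Commutativity is recovered by passing to the transfer matrices of a spin chain, and Section \ref{sec:method} adapts known ideas from that subject. The map $\TT$ is Drinfeld's functor \cite{Dr} followed by a trace. Lemma \ref{lem:rows} is a form of a computation of Kazakov and Vieira \cite{KV}. Theorem \ref{thm:JT} is a version, for resolvents, of the determinant of Cherednik \cite{Ch} and Bazhanov and Reshetikhin \cite{BR}; see also \cite{LM}. We prove these statements in the form needed here. Related determinants with commuting matrix entries occur in the unitary integrals of Eynard and Prats Ferrer \cite{EPF}.

The main new step is the summation over partitions in Section \ref{sec:applications}. It was suggested by the determinantal averages of Borodin, Olshanski and Strahov \cite{BOS}, which correspond to the central case in which $\pi$ fixes every pivot.

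\subsection{Organization of the paper}
Section \ref{sec:notation} collects the results that we quote. Section \ref{sec:method} encodes $Z_k(n)$ in a skew group algebra and evaluates each isotypic component of $G$ as a determinant. Section \ref{sec:applications} solves Problem \ref{prob}, specializes the solution to $k=1$ and $k=2$, and treats Jucys-Murphy elements.

\section{Notation, definitions and background results}\label{sec:notation}

Permutations are composed from right to left. Products over an index are written with the index increasing from left to right. Let
\[
\bbF:=\bbC(u_1,\ldots,u_k),\qquad q(x):=\prod_{a=1}^k(u_a-x).
\]
Let $\Lambda$ be the ring of symmetric functions over $\bbF$. With $p_\rho$, $h_i$ and $z_\rho$ as in \cite{Mac}, put $H(w):=\sum_ih_iw^i=\sum_\rho p_\rho w^{|\rho|}/z_\rho$.

For $\nu\vdash m$, let $V^\nu$ be the corresponding irreducible $\frS_m$-module, $d_\nu$ its dimension and $\chi^\nu$ its character. We identify $\chi^\nu$ with $\sum_g\chi^\nu(g)g$. The central idempotents $X^\nu:=d_\nu\chi^\nu/m!$ sum to $1$. The box in row $i$ and column $j$ has \textit{content} $j-i$, and $c_\nu(x)$ is the product of $x+j-i$ over the boxes of $\nu$. The next lemma is classical (see \cite{Kl,Mac}).

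\begin{lemma}\label{lem:classical}
Let $\nu\vdash m$ have at most $N$ parts, and put $l_i:=\nu_i-i$ for $1\leq i\leq N$.
\begin{enumerate}
\item $V^\nu$ has a basis indexed by the standard tableaux of shape $\nu$, on which $J_j$ acts by the content of the box containing $j$.
\item $d_\nu=m!\prod_{i<j}(l_i-l_j)\big/\prod_i(l_i+N)!$.
\item $\prod_{i<j}(l_i-l_j)/(j-i)=d_\nu c_\nu(N)/m!$.
\end{enumerate}
\end{lemma}

Suppose that $\nu\vdash n-1$ is obtained from $\mu\vdash n$ by shortening a part $j$, and let $c_{\mu,j}$ be the content of the deleted box. Then $J_nX^\mu X^\nu=c_{\mu,j}X^\mu X^\nu$. The \textit{generalized character} in (\ref{eq:JS}) is $\gamma^{\mu,j}_{\la,i}:=(n!/d_\mu)\,[\pi]X^\mu X^\nu$. Its value at the identity is $d_\nu$ \cite[Section 3]{JS}.

The \textit{degenerate affine Hecke algebra} $\cH_m$ is generated by $\bbC[\frS_m]$ and commuting elements $y_1,\ldots,y_m$, where $y_i$ commutes with $(j,j+1)$ for $i\neq j,j+1$, and
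\[
(j,j+1)\,y_{j+1}\,(j,j+1)=y_j+(j,j+1).
\]
It acts on $V^\nu$ by $y_j\mapsto J_j$. All modules are finite-dimensional. The \textit{formal character} of a module is the sum of the words $(c_1,\ldots,c_m)$ of joint generalized eigenvalues of $y_1,\ldots,y_m$, with multiplicity. Let $M_1\circ M_2$ be the module induced from the $\cH_{m_1}\otimes\cH_{m_2}$-module $M_1\otimes M_2$. This product makes the direct sum $\cK$ of the Grothendieck groups of the $\cH_m$, $m\geq0$, into a ring.

\begin{lemma}[{\cite[Chapters 3--5]{Kl}}]\label{lem:hecke}
\
\begin{enumerate}
\item $M_1\circ M_2=\bigoplus_g g(M_1\otimes M_2)$, where $g$ runs over left coset representatives of $\frS_{m_1}\times\frS_{m_2}$ in $\frS_{m_1+m_2}$.
\item The formal character is an injective ring homomorphism from $\cK$ to the ring of words under the shuffle product. In particular, $\cK$ is commutative.
\end{enumerate}
\end{lemma}

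\section{Algebraic methodology for $Z_k(n)$}\label{sec:method}

\subsection{Weights of permutations}
Let $\pi\in\frS_n$. Suppose that the sequence $\pi(\bar a),\pi^2(\bar a),\ldots$ passes through $\ell_a$ leaves before it first reaches a pivot, and that this pivot is $\overline{\sigma(a)}$. Let $\rho$ list the lengths of the cycles of $\pi$ that contain no pivot. We call $(\sigma,\ell,\rho)$ the \textit{type} of $\pi$. Here $\sigma\in\frS_k$ and $|\ell|+|\rho|=m$.

\begin{defn}
Let $\cA$ be the $\Lambda$-algebra generated by $\frS_k$ and commuting indeterminates $t_1,\ldots,t_k$, subject to $\sigma t_a=t_{\sigma(a)}\sigma$. The elements of $\Lambda$, including the $u_a$, are central. The \textit{weight} of a permutation $\pi$ of type $(\sigma,\ell,\rho)$ is
\[
\wt(\pi):=p_\rho\,\sigma t^\ell\in\cA,\qquad t^\ell:=t_1^{\ell_1}\cdots t_k^{\ell_k}.
\]
We extend $\wt$ linearly to $\bbF[\frS_n]$.
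\end{defn}

For $k=1$ this is, up to normalization, the characteristic map of \cite{Strahov}. The permutations of type $(\sigma,\ell,\rho)$ form one orbit, of size $m!/z_\rho$, under conjugation by $\frS_m$. Hence, if $K\in\bbF[\frS_n]$ commutes with $\frS_m$, then
\begin{equation}\label{eq:extract}
[\pi]K=\Big[\frac{p_\rho}{z_\rho}\sigma t^\ell\Big]\frac{\wt(K)}{m!}.
\end{equation}

\begin{lemma}\label{lem:wt}
Partition the leaves into two sets. Let $\pi'$ be a permutation of the pivots and the first set, and $\pi''$ a permutation of the pivots and the second. Then $\wt(\pi'\pi'')=\wt(\pi')\wt(\pi'')$, where each weight on the right is computed with its own set of leaves.
\end{lemma}
\begin{proof}
Let the types be $(\sigma',\ell',\rho')$ and $(\sigma'',\ell'',\rho'')$. Under $\pi'\pi''$, the pivot $\bar a$ is followed by $\ell''_a$ leaves of the second set, then by $\ell'_{\sigma''(a)}$ leaves of the first, and then by $\overline{\sigma'\sigma''(a)}$. Cycles without pivots are unchanged. This is the multiplication rule of $\cA$.
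\end{proof}

Define polynomials in a central indeterminate $x$, with coefficients in $\cA$, by
\begin{align*}
\hh_m(x)&:=\frac1{m!}\wt\Big(\chi^{(m)}\prod_a(u_a-x+Y_a)\Big),\\
\ee_m(x)&:=\frac{(-1)^m}{m!}\wt\Big(\chi^{(1^m)}\prod_a(u_a-x+Y_a)\Big),
\end{align*}
and put $\hh_m:=0$ for $m<0$. Thus $\hh_0=\ee_0=q$, and $\hh_m$ has leading term $h_m(-x)^k$. Let
\begin{equation}\label{eq:P}
P^\pm(x;w):=\sum_{\sigma\in\frS_k}(\pm1)^{\mathrm{inv}(\sigma)}\,\sigma\prod_{a=1}^k\Big(\frac{t_aw}{1-t_aw}+\mathbf 1_{\sigma(a)<a}\pm(u_a-x)\mathbf 1_{\sigma(a)=a}\Big),
\end{equation}
where $\mathrm{inv}$ counts inversions and $\mathbf 1$ denotes an indicator.

\begin{lemma}\label{lem:rows}
We have
\[
\sum_m\hh_m(x)w^m=H(w)P^+(x;w),\qquad\sum_m\ee_m(x)w^m=(-1)^kH(w)^{-1}P^-(x;w).
\]
\end{lemma}
\begin{proof}
A term of $\prod_a(u_a-x+Y_a)$ is a product $\tau_1\cdots\tau_k$ in which $\tau_a$ is either the identity, with coefficient $u_a-x$, or a star transposition $(i_a,\bar a)$. It contributes to $[\pi]\prod_a(u_a-x+Y_a)\chi^{(m)}$ exactly when it agrees with $\pi$ on the pivots.

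The product fixes $\bar a$ if $\tau_a=1$. Otherwise it sends $\bar a$ to $\bar b$, where $b<a$ is the largest index with $i_b=i_a$, or to $i_a$ if there is no such index. So no term contributes unless $\pi(\bar a)\leq\bar a$ for all $a$. In that case exactly one does: $\tau_a=1$ if $\pi$ fixes $\bar a$, and otherwise $i_a$ is the first leaf following $\bar a$ on its cycle.

The coefficient of $\pi$ is therefore a product over $a$. The $a$th factor is $1$ if $\ell_a\geq1$, and is $\mathbf 1_{\sigma(a)<a}+(u_a-x)\mathbf 1_{\sigma(a)=a}$ if $\ell_a=0$. The first identity follows from (\ref{eq:extract}).

For the second, replace each $u_a-x$ by its negative and apply the automorphism $\pi\mapsto\sgn(\pi)\pi$. This sends $Y_a$ to $-Y_a$ and $\chi^{(m)}$ to $\chi^{(1^m)}$. It remains to note that $(-1)^m\sgn(\pi)$ is $\sgn(\sigma)$ times a factor $-1$ for each part of $\rho$.
\end{proof}

\subsection{A commuting family}

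\begin{defn}
Let $M$ be an $\cH_m$-module. In $\mathrm{End}(M)\otimes\bbF[\frS_n]$ put
\[
\eps:=\frac1{m!}\sum_{g\in\frS_m}g\otimes g,\qquad L_a:=\prod_{j=1}^m\big(1+(u_a-y_j)^{-1}\otimes(j,\bar a)\big),
\]
and define $\TT(M):=(\tr\otimes\wt)(\eps L_1\cdots L_k)\in\cA$.
\end{defn}

Let $\tilde y_j:=(j,m)y_m(j,m)$, with $\tilde y_m=y_m$. Since $y_m$ commutes with $\frS_{m-1}$, we have $g\tilde y_jg^{-1}=\tilde y_{g(j)}$ for $g\in\frS_m$. Therefore
\[
\tilde L_a:=1+\sum_{j=1}^m(u_a-\tilde y_j)^{-1}\otimes(j,\bar a)
\]
commutes with every $g\otimes g$.

\begin{lemma}\label{lem:T}
We have $\eps L_1\cdots L_k=\eps\tilde L_1\cdots\tilde L_k$, and $\TT$ induces a ring homomorphism $\cK\to\cA$.
\end{lemma}
\begin{proof}
Since $\tilde L_a$ commutes with $\eps$, the first claim follows from $\eps L_a=\eps\tilde L_a$. We prove this by induction on $m$, the case $m\leq1$ being trivial. Write $u=u_a$, and let $\tilde y'_j$ be the analogue of $\tilde y_j$ in $\cH_{m-1}$. Conjugating $\tilde y_{m-1}=y_{m-1}+(m-1,m)$ by $(j,m-1)$ gives $\tilde y_j=\tilde y'_j+(j,m)$. By induction,
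\[
\eps L_a=\eps\Big(1+\sum_{j<m}(u-\tilde y'_j)^{-1}\otimes(j,\bar a)\Big)\big(1+(u-y_m)^{-1}\otimes(m,\bar a)\big).
\]
Now $(j,\bar a)(m,\bar a)=(j,m)(j,\bar a)$ and $\eps(1\otimes(j,m))=\eps((j,m)\otimes1)$, and $y_m$ commutes with $\tilde y'_j$. For $j<m$ we may therefore collect the terms in $(j,\bar a)$, with first tensor factor
\[
\big(1+(j,m)(u-y_m)^{-1}\big)(u-\tilde y'_j)^{-1}
=(u-\tilde y_j)^{-1}\big(u-\tilde y_j+(j,m)\big)(u-\tilde y'_j)^{-1}.
\]
This equals $(u-\tilde y_j)^{-1}$, as required.

Traces are additive on exact sequences, so $\TT$ is defined on $\cK$. Let $M=M_1\circ M_2$ and $M'=M_1\otimes M_2$, and decompose $M$ as in Lemma \ref{lem:hecke}(1). By the first claim, $\eps L_1\cdots L_k$ commutes with every $g\otimes g$. Since $\wt$ is invariant under conjugation by $\frS_m$, all $m!/(m_1!\,m_2!)$ diagonal blocks contribute equally to $\TT(M)$. The $y_j$ preserve $M'$, while $g$ carries $M'$ to a different summand unless $g\in\frS_{m_1}\times\frS_{m_2}$. Hence
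\[
\TT(M)=(\tr_{M'}\otimes\wt)(\eps'\eps''L'_1L''_1\cdots L'_kL''_k),
\]
where one prime refers to the first $m_1$ leaves and two primes to the others. Each $L'_b$ commutes with $\eps''$, and with $L''_a$ for $a\neq b$. The argument of $\tr_{M'}\otimes\wt$ thus equals $(\eps'L'_1\cdots L'_k)(\eps''L''_1\cdots L''_k)$, and Lemma \ref{lem:wt} gives $\TT(M)=\TT(M_1)\TT(M_2)$.
\end{proof}

For an integer $c$, let $A_i(c)$ be the one-dimensional $\cH_i$-module with trivial $\frS_i$-action and formal character $(c-i+1,\ldots,c-1,c)$. Let $B_j(c)$ be the one-dimensional $\cH_j$-module with the sign action and formal character $(c+j-1,\ldots,c+1,c)$. Every $\tilde y$ acts as $c$ on these modules, so Lemma \ref{lem:T} gives
\begin{equation}\label{eq:AB}
\TT(A_i(c))=\frac{\hh_i(c)}{q(c)},\qquad\TT(B_j(c))=(-1)^j\frac{\ee_j(c)}{q(c)}.
\end{equation}

\begin{lemma}\label{lem:commute}
The coefficients of the polynomials $\hh_i(x)$ and $\ee_j(x)$ generate a commutative $\Lambda$-subalgebra $\cB$ of $\cA$. Moreover, for $r\geq1$,
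\begin{equation}\label{eq:he}
\sum_{i+j=r}\hh_i(x+r-1)\,\ee_j(x)=0.
\end{equation}
\end{lemma}
\begin{proof}
Both statements are polynomial identities, so it suffices to check them at integer arguments. The first then follows from (\ref{eq:AB}), because $\cK$ is commutative.

The formal character of $B_j(c)\circ A_{r-j}(c+r-1)$ is the shuffle of $(c+j-1,\ldots,c)$ with $(c+j,\ldots,c+r-1)$. Each of its words begins with $c+j-1$ or $c+j$. For $j<r$, the words beginning with $c+j$ are the same in the shuffles indexed by $j$ and $j+1$. The alternating sum over $0\leq j\leq r$ therefore vanishes in $\cK$, by Lemma \ref{lem:hecke}(2). Applying $\TT$ gives (\ref{eq:he}).
\end{proof}

\subsection{Evaluation of the isotypic components}
For $\nu\vdash m$, let $S_\nu:=\wt(\chi^\nu G)/m!$. Since the $X^\nu$ sum to $1$,
\begin{equation}\label{eq:isotypic}
\frac{\wt(G)}{m!}=\sum_{\nu\vdash m}\frac{d_\nu}{m!}S_\nu.
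\end{equation}

\begin{thm}\label{thm:JT}
Let $\nu$ have at most $N$ parts, and put $l_i:=\nu_i-i$. Then
\[
S_\nu=\frac1{q(-N)}\det\left(\frac{\hh_{l_i+j}(l_i)}{q(l_i+1)}\right)_{1\leq i,j\leq N}.
\]
\end{thm}
\begin{proof}
We compute $\TT(V^\nu)$ in two ways.

First, $V^\nu=\det(A_{l_i+j}(l_i))$ in $\cK$, where $A_i:=0$ for $i<0$. This is the usual path-switching argument. Place particles at $-1,\ldots,-N$ and move them one at a time by unit steps to the right, recording the site reached at each step. The formal character of the determinant is the signed sum of the records of all such motions that end at $\{l_1,\ldots,l_N\}$. If two particles ever meet, exchange their moves after the first meeting. This involution preserves the record and reverses the sign. In the remaining motions the particle from $-i$ ends at $l_i$, and its steps add the boxes of row $i$ to a standard tableau of shape $\nu$. The record is the sequence of contents of that tableau. The claim follows from Lemmas \ref{lem:classical}(1) and \ref{lem:hecke}(2). Hence
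\begin{equation}\label{eq:T1}
\TT(V^\nu)=\det\big(\hh_{l_i+j}(l_i)/q(l_i)\big).
\end{equation}

Second, on $V^\nu$ we may identify $\tilde y_j$ with $\sum_{i\leq m,\,i\neq j}(i,j)$. This element and its resolvent are fixed by the anti-automorphism $g\mapsto g^{-1}$. Since $\eps(g\otimes1)=\eps(1\otimes g^{-1})$, we obtain
\[
\eps\tilde L_a=\eps(1\otimes U_a),\qquad U_a:=1+\sum_j(u_a-\tilde y_j)^{-1}(j,\bar a).
\]
Each $U_a$ commutes with $\frS_m$, so $\TT(V^\nu)=\wt(\chi^\nu U_1\cdots U_k)/m!$. From $(j,\bar a)Y_a=1+\tilde y_j\,(j,\bar a)$ it follows that
\[
U_a(u_a-Y_a)=u_a-\sum_j(u_a-\tilde y_j)^{-1}.
\]
The right side is central in $\bbF[\frS_m]$, and so acts on $V^\nu$ by a scalar $C(u_a)$. Let $\nu^{(i)}$ be $\nu$ with its $i$th part reduced by one, and put $d_{\nu^{(i)}}=0$ if this is not a partition. Taking traces,
\[
C(u)=u-\frac m{d_\nu}\sum_{i=1}^N\frac{d_{\nu^{(i)}}}{u-l_i}=(u+N)\prod_{i=1}^N\frac{u-l_i-1}{u-l_i}.
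\]
The second equality is Kerov's \cite{Ke}. It holds because both sides are $u+O(1/u)$ at infinity and, by Lemma \ref{lem:classical}(2), have the same residues. Therefore
\begin{equation}\label{eq:T2}
\TT(V^\nu)=C(u_1)\cdots C(u_k)\,S_\nu=q(-N)\prod_{i=1}^N\frac{q(l_i+1)}{q(l_i)}\,S_\nu.
\end{equation}
Comparison with (\ref{eq:T1}) completes the proof.
\end{proof}

For $k=1$ this expresses every generalized character as a coefficient of a single product. Strahov \cite{Strahov} evaluates the same numbers as sums over broken border strips.

\begin{cor}
Let $\nu$ be obtained from $\mu\vdash n$ by shortening a part $j$, and let $\nu$ have at most $N$ parts. Let $\rho$ be $\la\vdash n$ with a part $i$ deleted. Then
\[
\gamma^{\mu,j}_{\la,i}=[w^\nu]\;p_\rho(w_1,\ldots,w_N)\prod_{r<s}\Big(1-\frac{w_s}{w_r}\Big)\prod_{r=1}^N\Big(1+\frac{w_r}{(c_{\mu,j}-\nu_r+r)(1-w_r)}\Big).
\]
\end{cor}
\begin{proof}
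Take $k=1$ and $c=c_{\mu,j}$. Then $C(c)=0$ and no $l_r$ equals $c$. The residue of $X^\nu G$ at its simple pole $u_1=c$ is $X^\mu X^\nu$. By (\ref{eq:extract}) and (\ref{eq:T2}), the coefficient of $p_\rho t_1^{i-1}/z_\rho$ in $\TT(V^\nu)$ at $u_1=c$ is $\gamma^{\mu,j}_{\la,i}$ times a constant independent of $(\la,i)$. By (\ref{eq:T1}) and Lemma \ref{lem:rows}, this coefficient is the stated expression. At the identity that expression is $d_\nu$, by Frobenius' character formula, so the constant is $1$.
\end{proof}

\section{Applications to the $k$-star factorization problem}\label{sec:applications}

We now carry out the sum in (\ref{eq:isotypic}). The general solution is Theorem \ref{thm:main}. Corollaries \ref{cor:k1} and \ref{cor:k2} specialize it to one and two pivots, and Theorem \ref{thm:JM} extends it to Jucys-Murphy elements.

For vectors $\alpha,\beta$ of $k$ non-negative integers, let
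\[
\Omega_{\alpha,\beta}:=\det\left(\frac1{u_b-u_a+\alpha_a+\beta_b+1}\right)_{1\leq a,b\leq k}\ \prod_{a=1}^k\ \prod_{j=-\alpha_a}^{\beta_a}\frac1{u_a+j}.
\]
By Cauchy's determinant formula this is a ratio of products of linear forms. With $P^\pm$ as in (\ref{eq:P}), let
\begin{align*}
\Theta&:=\prod_{a\neq b}(u_a-u_b)(u_a-u_b+1),\\
W_{\sigma,\ell}&:=[\sigma t^\ell]\prod_{a=1}^kP^+(u_a-1;w_a)\,P^-(u_a+1;v_a).
\end{align*}
Then $W_{\sigma,\ell}$ is a homogeneous polynomial of degree $|\ell|$ in $w_1,v_1,\ldots,w_k,v_k$.

\begin{thm}\label{thm:main}
Let $\pi\in\frS_n$ have type $(\sigma,\ell,\rho)$. The generating series for the $k$-star factorizations of $\pi$ is
\[
F_\pi=\frac1\Theta\sum_{|\alpha|+|\beta|\leq n-k}\Omega_{\alpha,\beta}\;[w^\alpha v^\beta]\;W_{\sigma,\ell}\prod_i\Big(\mathbf 1_{\rho_i=1}+\sum_{a=1}^k\big(w_a^{\rho_i}-v_a^{\rho_i}\big)\Big),
\]
where the product is over the parts of $\rho$. The series for spanning factorizations is obtained by deleting the terms $\mathbf 1_{\rho_i=1}$.
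\end{thm}

\begin{proof}
We write a deformation of (\ref{eq:isotypic}) as the determinant of a difference operator, and show that this operator is a rank $k$ perturbation of a triangular one.

Fix $N\geq1$ and an indeterminate $s$. We work over the ring $\cB[[s]]$, which is commutative by Lemma \ref{lem:commute}. All operations in $x$ are performed on each coefficient of $s$. Let $\mathcal P$ be the free module of polynomials in $x$ of degree less than $N$. For $f\in\mathcal P$, put
\[
(Df)(x):=\sum_{i\geq0}s^i\,\frac{\hh_i(x+i)}{q(x+i+1)}\,f(x+i).
\]
Its poles lie at the points $u_a-i-1$, so it can be evaluated at integers and at $u_b+j$ for $j\geq0$. Let $I$ denote Lagrange interpolation at $-1,\ldots,-N$. Then $ID$ is an endomorphism of $\mathcal P$.

\smallskip\noindent\textit{Step 1: the determinant of $ID$.}
For $1\leq j\leq N$,
\[
(IDf)(-j)=\sum_{l\geq-N}s^{l+j}\frac{\hh_{l+j}(l)}{q(l+1)}f(l).
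\]
Take $f=1,x,\ldots,x^{N-1}$, apply the Cauchy--Binet formula, and divide by the Vandermonde determinant of $-1,\ldots,-N$. The sequences $l_1>\cdots>l_N\geq-N$ correspond to the partitions with at most $N$ parts. Theorem \ref{thm:JT} and Lemma \ref{lem:classical}(3) give
\begin{equation}\label{eq:step1}
\det(ID)=q(-N)\sum_\nu s^{|\nu|}c_\nu(N)\frac{d_\nu}{|\nu|!}S_\nu.
\end{equation}
The sum may be taken over all partitions, since $c_\nu(N)=0$ if $\nu$ has more than $N$ parts.

\smallskip\noindent\textit{Step 2: reduction to size $k$.}
Expansion in partial fractions gives
\[
Df=D_0f+\sum_{a=1}^k\kappa_a(f)\,\phi_a,
\]
where $D_0f$ is the polynomial part of $Df$, and
\[
\kappa_a(f):=\frac{-f(u_a-1)}{\prod_{c\neq a}(u_c-u_a)},\qquad\phi_a(x):=\sum_{i\geq0}\frac{s^i\,\hh_i(u_a-1)}{x-u_a+i+1}.
\]
Since $\hh_i$ has leading term $h_i(-x)^k$, the map $D_0$ is triangular on $\mathcal P$ with diagonal entries $H(s)$. It is therefore invertible, with determinant $H(s)^N$. As $ID=D_0+\sum_a\kappa_a(\cdot)I\phi_a$, Sylvester's determinant identity gives
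\begin{equation}\label{eq:syl}
\det(ID)=H(s)^N\det\big(\delta_{c,a}+\kappa_c(f_a)\big)_{c,a},\qquad f_a:=D_0^{-1}I\phi_a.
\end{equation}

To eliminate $D_0^{-1}$, define linear functionals
\[
\psi_b(\phi):=\sum_{j\geq0}s^j\,\ee_j(u_b+1)\,\phi(u_b+j),\qquad1\leq b\leq k.
\]
For every $f\in\mathcal P$,
\[
\psi_b(Df)=\sum_{r\geq0}s^r\frac{f(u_b+r)}{q(u_b+r+1)}\sum_{i+j=r}\hh_i(u_b+r)\,\ee_j(u_b+1)=0.
\]
Indeed, the inner sum vanishes for $r\geq1$ by (\ref{eq:he}), and for $r=0$ because $\hh_0(u_b)=q(u_b)=0$. Taking $f=f_a$ gives $\psi_b(I\phi_a)+\sum_c\psi_b(\phi_c)\kappa_c(f_a)=0$, that is,
\[
\sum_c\psi_b(\phi_c)\big(\delta_{c,a}+\kappa_c(f_a)\big)=\psi_b(\phi_a-I\phi_a).
\]
Taking determinants and using (\ref{eq:syl}),
\begin{equation}\label{eq:step2}
\det\big(\psi_b(\phi_a)\big)\,\det(ID)=H(s)^N\det\big(\psi_b(\phi_a-I\phi_a)\big).
\end{equation}

\smallskip\noindent\textit{Step 3: the interpolation error.}
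Let $\omega(x):=(x+1)\cdots(x+N)$. The interpolating polynomial of $1/(x-y)$ is $(1-\omega(x)/\omega(y))/(x-y)$. Hence
\[
\psi_b(\phi_a-I\phi_a)=\sum_{i,j\geq0}s^{i+j}\,\frac{\hh_i(u_a-1)\,\ee_j(u_b+1)}{u_b-u_a+i+j+1}\cdot\frac{\omega(u_b+j)}{\omega(u_a-i-1)}.
\]
Expand the determinant by linearity in its rows and columns, and use $\omega(x)/\omega(x-1)=(x+N)/x$. The determinant on the right of (\ref{eq:step2}) becomes
\begin{equation}\label{eq:step3}
\sum_{\alpha,\beta}s^{|\alpha|+|\beta|}\,\Omega_{\alpha,\beta}\prod_{a=1}^k\Big(\hh_{\alpha_a}(u_a-1)\,\ee_{\beta_a}(u_a+1)\prod_{j=-\alpha_a}^{\beta_a}(N+u_a+j)\Big).
\end{equation}

\smallskip\noindent\textit{Step 4: removal of $N$.}
Substitute (\ref{eq:step1}) and (\ref{eq:step3}) in (\ref{eq:step2}), replace $s$ by $s/N$, and divide by $N^k$. Each coefficient of $s$ on either side is now a polynomial in $1/N$. The identity holds for all $N\geq1$, so we may set $1/N=0$.

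Then $q(-N)/N^k$, $c_\nu(N)/N^{|\nu|}$ and $(N+u_a+j)/N$ become $1$, and $H(s/N)^N$ becomes $\exp(sp_1)$. The series $\det(\psi_b(\phi_a))$ did not involve $N$ before the substitution, so it becomes its constant term. By Cauchy's formula, this is
\[
\prod_aq(u_a-1)\,q(u_a+1)\cdot\prod_{a\neq b}\frac{u_a-u_b}{u_a-u_b+1}=(-1)^k\Theta.
\]
By Lemma \ref{lem:rows}, the $k$ factors $\ee_{\beta_a}$ contribute the same sign $(-1)^{k^2}=(-1)^k$. Thus
\begin{multline*}
\Theta\sum_\nu s^{|\nu|}\frac{d_\nu}{|\nu|!}S_\nu=\exp(sp_1)\sum_{\alpha,\beta}s^{|\alpha|+|\beta|}\,\Omega_{\alpha,\beta}\\
\times[w^\alpha v^\beta]\prod_a\frac{H(w_a)}{H(v_a)}P^+(u_a-1;w_a)P^-(u_a+1;v_a).
\end{multline*}
The power of $s$ that accompanies $p_\rho\sigma t^\ell$ is always $|\rho|+|\ell|$, so we may set $s=1$. By (\ref{eq:extract}) and (\ref{eq:isotypic}), the coefficient of $p_\rho\sigma t^\ell/z_\rho$ on the left is $\Theta F_\pi$. On the right,
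\[
\exp(p_1)\prod_a\frac{H(w_a)}{H(v_a)}=\sum_\rho\frac{p_\rho}{z_\rho}\prod_i\Big(\mathbf 1_{\rho_i=1}+\sum_a(w_a^{\rho_i}-v_a^{\rho_i})\Big).
\]
This proves the formula for $F_\pi$. Only terms with $|\alpha|+|\beta|\leq|\ell|+|\rho|=n-k$ are non-zero.

Finally, a leaf that occurs in no factor is fixed by $\pi$. The factorizations avoiding a given set of fixed leaves are those of the permutation with these leaves deleted. Inclusion-exclusion over such sets subtracts $1$ from each factor with $\rho_i=1$.
\end{proof}

For one pivot we recover the theorem of Goulden and Jackson.

\begin{cor}[\cite{GJ}]\label{cor:k1}
The number of transitive factorizations of a permutation of cycle type $\la\vdash n$ into $r$ star transpositions is
\[
\frac{r!}{n!}\,[x^r]\Big(2\sinh\frac x2\Big)^{n-2}\prod_i2\sinh\frac{\la_ix}2.
\]
\end{cor}
\begin{proof}
For $k=1$ we have $\Theta=1$ and $P^\pm(u\mp1;w)=1/(1-tw)$. Hence $W_{1,\ell}=(w^{\ell+1}-v^{\ell+1})/(w-v)$. In the spanning case the polynomial in Theorem \ref{thm:main} is therefore $\prod_i(w^{\la_i}-v^{\la_i})/(w-v)$, which is homogeneous of degree $n-1$. By partial fractions,
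\[
[u^{-r-1}]\,\Omega_{\alpha,\beta}=r!\,[x^r]\frac{(e^x-1)^\alpha(1-e^{-x})^\beta}{(\alpha+\beta+1)!}.
\]
It remains to substitute $w=e^x-1$ and $v=1-e^{-x}$.
\end{proof}

For two pivots, the product in $\cA$ can be replaced by a computation with commuting variables.

\begin{cor}\label{cor:k2}
Let $k=2$ and $\delta:=u_2-u_1$, so that $\Theta=\delta^2(\delta^2-1)$. Let $\xi$ be an indeterminate and $\eta:=\xi-\delta(t_1+t_2)$. Let $E_0+E_1\xi$ be the remainder of
\[
(1+\delta+w_1\eta)(1-\delta-v_1\eta)(1-\delta+w_2\xi)(1+\delta-v_2\xi)
\]
on division by $\xi\eta-(1-\delta^2)t_1t_2$, as polynomials in $\xi$. Then
\[
W_{\sigma,\ell}=[t_1^{\ell_1}t_2^{\ell_2}]\,\frac{E}{\prod_{a,b=1}^2(1-t_aw_b)(1-t_av_b)},
\]
where $E=t_1E_1$ if the pivots lie on the same cycle of $\pi$, and $E=E_0+\delta t_1E_1$ otherwise.
\end{cor}
\begin{proof}
In $\cA$, take $\xi=(1,2)t_1+\delta t_1$, so that $\eta=(1,2)t_1-\delta t_2$ and $\xi\eta=(1-\delta^2)t_1t_2$. By (\ref{eq:P}), the four displayed factors are the numerators of $P^+(u_1-1;w_1)$, $P^-(u_1+1;v_1)$, $P^+(u_2-1;w_2)$ and $P^-(u_2+1;v_2)$. Symmetric polynomials in $t_1,t_2$ are central, so the product of these factors in $\cA$ is $E_0+E_1\xi=E_0+\delta t_1E_1+(1,2)t_1E_1$.
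\end{proof}

We turn to the Jucys-Murphy elements $J_{\bar b}=Y_b+\sum_{a<b}(\bar a,\bar b)$. From here on, $\frS_k$ is identified with the group of permutations of the pivots. Define the Yang--Baxter products
\[
R_b(v):=\Big(1-\frac{(\overline{b-1},\bar b)}{v-u_{b-1}}\Big)\cdots\Big(1-\frac{(\bar1,\bar b)}{v-u_1}\Big),\qquad Q_b:=R_1(u_1)^{-1}\cdots R_b(u_b)^{-1},
\]
where $R_1=1$. The inverses are explicit, since $(1-\tau/y)^{-1}=y(y+\tau)/(y^2-1)$ for a transposition $\tau$. Let $\Res$ extract the coefficient of $(u_1\cdots u_k)^{-1}$ from the Laurent expansion in the region $1\ll|u_1|\ll\cdots\ll|u_k|$.

\begin{thm}\label{thm:JM}
Let $\Phi=\sum_{\sigma\in\frS_k}\Phi_\sigma(u_1,\ldots,u_k)\,\sigma$, where the $\Phi_\sigma$ are complex polynomials. Then, for every $\pi\in\frS_n$,
\[
[\pi]\sum_{\sigma\in\frS_k}\Phi_\sigma(J_{n-k+1},\ldots,J_n)\,\sigma=\Res\sum_{\tau\in\frS_k}F_{\pi\tau^{-1}}\cdot[\tau](Q_k\Phi),
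\]
where the series $F_{\pi\tau^{-1}}$ are given by Theorem \ref{thm:main}.
\end{thm}
\begin{proof}
Define a linear map $\cS:\bbC[\frS_n][u_1,\ldots,u_k]\to\bbC[\frS_n]$ by
\[
\cS(u_1^{r_1}\cdots u_k^{r_k}g):=J_{\bar1}^{r_1}\cdots J_{\bar k}^{r_k}\,g.
\]
Its kernel is the right ideal generated by the elements $u_a-J_{\bar a}$. This ideal is also stable under left multiplication by each $J_{\bar b}$, since Jucys-Murphy elements commute. For Laurent series in $1/v$, let $\equiv$ denote coefficientwise congruence modulo this ideal. We claim that
\begin{equation}\label{eq:cong}
(v-Y_b)^{-1}\equiv(v-u_b)^{-1}R_b(v).
\end{equation}
Using $(\bar a,\bar b)Y_b=Y_a(\bar a,\bar b)$ and induction on $b$,
\begin{align*}
(v-Y_b)^{-1}&=(v-J_{\bar b})^{-1}\Big(1-\sum_{a<b}(v-Y_a)^{-1}(\bar a,\bar b)\Big)\\
&\equiv(v-u_b)^{-1}\Big(1-\sum_{a<b}\frac{R_a(v)\,(\bar a,\bar b)}{v-u_a}\Big).
\end{align*}
Now $R_a(v)\,(\bar a,\bar b)$ is $(\bar a,\bar b)$ times the last $a-1$ factors of $R_b(v)$. The bracket therefore telescopes to $R_b(v)$, which proves (\ref{eq:cong}).

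Next we show, by induction on $b$, that if $\Phi$ involves only $u_1,\ldots,u_b$, then
\[
[(u_1\cdots u_b)^{-1}]\ (u_1-Y_1)^{-1}\cdots(u_b-Y_b)^{-1}Q_b\Phi=\cS(\Phi).
\]
This is trivial for $b=0$. For $b\geq1$, rename $u_b$ as $v$ on the left, and move $Q_{b-1}$ past $(v-Y_b)^{-1}$, with which it commutes. Apply the induction hypothesis to each coefficient of $v$. The left side becomes
\[
[v^{-1}]\,\cS\big((v-Y_b)^{-1}R_b(v)^{-1}\Phi(u_1,\ldots,u_{b-1},v)\big).
\]
By (\ref{eq:cong}) this is $[v^{-1}]\,\cS\big(\Phi(u_1,\ldots,u_{b-1},v)/(v-u_b)\big)=\cS(\Phi)$.

For $b=k$ we obtain $\cS(\Phi)=\Res\,GQ_k\Phi$. The theorem is the coefficient of $\pi$ in this identity.
\end{proof}

The factors need not, therefore, be grouped by pivot.

\begin{cor}
Let $T:=\sum_{a<b}(\bar a,\bar b)$. The number of factorizations of $\pi$ into $r$ transpositions, each joining a leaf to a pivot, is
\[
\Res\sum_{\tau\in\frS_k}F_{\pi\tau^{-1}}\cdot[\tau]\big(Q_k\,(u_1+\cdots+u_k-T)^r\big).
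\]
With $T$ omitted, this expression counts the factorizations of $\pi$ into $r$ transpositions, each of which moves at least one pivot.
\end{cor}
\begin{proof}
The two numbers are $[\pi](\sum_aY_a)^r$ and $[\pi](\sum_aJ_{\bar a})^r$. We have $\sum_aY_a=\sum_aJ_{\bar a}-T$, and $T$ commutes with both sums. Hence Theorem \ref{thm:JM} applies with $\Phi=(\sum_au_a-T)^r$ and $\Phi=(\sum_au_a)^r$, respectively.
\end{proof}

\end{document}
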